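\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathbb B_n}}
\newcommand{\Sp}{{\mathbb S_n}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{$\diamond$ \textsl{Step #1.}}}

\begin{document}

\title[Lorentz space theory for the Forelli--Rudin operators]{Sharp Lorentz space theory for the Forelli--Rudin operators: critical lines, endpoints, and the exact effect of cancellation}
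\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{a,b,c}$ be the Forelli--Rudin operator on the unit ball of $\mathbb C^n$, and let $S_{a,b,c}$ be obtained by replacing its kernel with the modulus. We determine exactly when each operator maps the weighted Lorentz space $L^{p,r}_\alpha$ into $L^{q,s}_\beta$, for all real $a,b,c$, all $\alpha,\beta>-1$, all $1\le p,q\le\infty$, and all meaningful $1\le r,s\le\infty$. This contains the recent classification by Hu, Wang, Zhang, and Zhou of the unweighted weak- and restricted weak-type bounds for $p>q$.

The two operators can be separated by a Lorentz estimate if and only if $q\le p$ and $1<p<\infty$. In that range, at the intersection of the critical and horizontal cut-off lines, the best index $r$ is $\min\{p,2\}$ for $T_{a,b,c}$ and $1$ for $S_{a,b,c}$. Thus cancellation persists beyond the weak-type threshold $p=2$. It also appears on the vertical cut-off line, where it separates the Bergman projection from its positive counterpart. The proofs transfer the problem to the sphere and use square functions and one randomized testing inequality.
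\end{abstract}

\subjclass[2020]{Primary 32A25; Secondary 32A35, 42B25, 46E30}
\keywords{Forelli--Rudin operators, Bergman projection, Lorentz spaces, endpoint estimates, square functions}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec01}

The aim of this paper is to settle the critical-line and endpoint problem for the Forelli--Rudin operators on the Lorentz scale. Let $\B$ be the unit ball of $\mathbb C^n$, $n\ge1$, with normalized volume $dV$, and put $\delta(z):=1-|z|^2$. For $a,b,c\in\R$, the operators in question are
$$
T_{a,b,c}f(z):=\delta(z)^a\int_{\B}\frac{\delta(w)^bf(w)}{(1-\ip zw)^c}\,dV(w),
\qquad
S_{a,b,c}f(z):=\delta(z)^a\int_{\B}\frac{\delta(w)^bf(w)}{|1-\ip zw|^c}\,dV(w).
$$
They originate in \cite{FR} and include the Bergman projection $P=T_{0,0,n+1}$ and its positive version $P^+=S_{0,0,n+1}$. For $\alpha>-1$, let $L^{p,r}_\alpha$ be the Lorentz space over $dV_\alpha:=\delta^\alpha dV$, and let $L^p_\alpha:=L^{p,p}_\alpha$. The earlier work closest to ours falls into three groups.
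\begin{enumerate}
\item \emph{Strong-type bounds.} After \cite{KZ,Zhao,CFWY}, Zhao and Zhou \cite{ZZ} characterized the bounds $L^p_\alpha\to L^q_\beta$ for $1\le p,q\le\infty$. The answer is the same for both operators.
\item \emph{Weak-type bounds for special parameters.} See, e.g., \cite{DW,BKTW} for estimates on $L^1$, and Hu and Zhou \cite{HZ} for the critical line of the hypersingular Bergman projection.
\item \emph{The hypersingular regime.} Hu, Wang, Zhang, and Zhou \cite{HWZZ} classified the weak- and restricted weak-type bounds on the disc for $p>q$ and $\alpha=\beta=0$, and outlined the extension to the ball. They discovered that $T_{a,b,c}$ may satisfy such a bound while $S_{a,b,c}$ does not. They call this the \emph{Forelli--Rudin phenomenon}, and $(p,q)$ a \emph{Forelli--Rudin pair}. By their main theorem, a pair with $p>q$ arises in this way for weak-type estimates exactly when $p\le2$, and for restricted weak-type estimates exactly when $p<\infty$.
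\end{enumerate}

Two further problems are posed in \cite[Section 1.1]{HWZZ}: whether the phenomenon occurs for $p\le q$, and what happens for $\alpha\ne\beta$ at the \emph{refraction point}, where the critical line crosses the diagonal. They are deferred there to two sequels which, to our knowledge, have not appeared. Both are special cases of the following question.

\begin{ques}\label{ques}
When do $T_{a,b,c}$ and $S_{a,b,c}$ map $L^{p,r}_\alpha$ boundedly into $L^{q,s}_\beta$?
\end{ques}

Unless stated otherwise, we assume that
\begin{equation}\tag{\textbf{H}}\label{H}
\alpha,\beta>-1,\qquad 1\le p,q,r,s\le\infty,\qquad r=p\ \text{ if }p\in\{1,\infty\},\qquad s=\infty\ \text{ if }q=\infty.
\end{equation}
The last two conditions only remove trivial spaces and the domains $L^{1,r}$, $r>1$, whose elements need not be locally integrable. Set
\begin{equation}\label{ABC}
\gamma:=\max\Big\{\frac1p-\frac1q,\,0\Big\},\qquad
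A:=a+\frac{\beta+1}{q},\qquad B:=b+1-\frac{\alpha+1}{p},\qquad C:=c-n+n\gamma.
\end{equation}
In the $(1/p,1/q)$-square and in the language of \cite{HWZZ}, $A=0$ is the \emph{horizontal cut-off line}, $B=0$ is the \emph{vertical cut-off line}, and $C=A+B$ is the \emph{critical line}. The basic necessary conditions turn out to be
\begin{equation}\tag{\textbf{N}}\label{N}
A\ge0,\qquad B\ge0,\qquad C\le A+B,\qquad s=\infty\ \text{ if }A=0,\qquad r=1\ \text{ if }B=0.
\end{equation}
Our main result answers Question \ref{ques} completely.

\begin{thm}\label{main}
Let $a,b,c\in\R$, assume \eqref{H}, and regard $T_{a,b,c}$ and $S_{a,b,c}$ as maps from $L^{p,r}_\alpha$ to $L^{q,s}_\beta$.
\begin{enumerate}
\item[(i)] If \eqref{N} fails, both operators are unbounded.
\item[(ii)] If \eqref{N} holds and $C<A+B$, both operators are bounded.
\item[(iii)] If \eqref{N} holds and $C=A+B$, each operator is bounded if and only if the condition in its column below holds.
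\end{enumerate}
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
\hline
Position & Range & $T_{a,b,c}$ & $S_{a,b,c}$\\ \hline
$A>0,\ B>0$ & $p\ne q$ or $\alpha=\beta$ & $r\le s$ & $r\le s$\\
 & $p=q$ and $\alpha\ne\beta$ & $r\le p\le s$ & $r\le p\le s$\\ \hline
$A=0<B$ & $q\le p$ and $q<\infty$ & $r\le\min\{p,2\}$ & $r=1$\\
 & $p<q<\infty$ & $r\le q$ & $r\le q$\\
 & $q=\infty$ & $r=1$ & $r=1$\\ \hline
$B=0<A$ & $q\le p$ and $p>1$ & $s\ge\max\{q,2\}$ & $s=\infty$\\
 & $1<p<q$ & $s\ge p$ & $s\ge p$\\
 & $p=1$ & $s=\infty$ & $s=\infty$\\ \hline
$A=B=0$ & $q\le p$ and $p>1$ & always & never\\
 & $1<p<q<\infty$, or $(p,q)=(1,\infty)$ & always & always\\
 & $1=p\le q<\infty$, or $1<p<q=\infty$ & never & never\\ \hline
\end{tabular}
\end{center}
\end{thm}

In the last two blocks, \eqref{N} gives $r=1$, and so $p<\infty$. Comparing the columns shows exactly where cancellation matters.

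\begin{cor}\label{corFR}
Under \eqref{H}, $T_{a,b,c}:L^{p,r}_\alpha\to L^{q,s}_\beta$ is bounded while $S_{a,b,c}$ is not if and only if
$$
q\le p,\qquad 1<p<\infty,\qquad c=n+A+B,
$$
and one of the following holds:
\begin{enumerate}
\item[(a)] $A=0<B$, \ $1<r\le\min\{p,2\}$, \ and $s=\infty$;
\item[(b)] $B=0<A$, \ $r=1$, \ and $\max\{q,2\}\le s<\infty$;
\item[(c)] $A=B=0$, \ $r=1$, \ and $s=\infty$.
\end{enumerate}
Hence, for every $n$, $\alpha$, and $\beta$, the Forelli--Rudin pairs in the whole range $1\le p,q\le\infty$ are
$$
\{q\le p,\ 1<p\le2\},\qquad \{q\le p,\ 1<p<\infty\},\qquad \{2\le q\le p<\infty\}
$$
for weak type $(L^p_\alpha\to L^{q,\infty}_\beta)$, restricted weak type $(L^{p,1}_\alpha\to L^{q,\infty}_\beta)$, and restricted strong type $(L^{p,1}_\alpha\to L^q_\beta)$, respectively.\footnote{For $p=\infty$ we take $L^\infty$ as the domain in all three cases. Testing only on characteristic functions, as in \cite{HWZZ}, gives the same notion, because every measurable $0\le f\le1$ has the form $\sum_{j\ge1}2^{-j}\one_{E_j}$.}
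\end{cor}

\begin{rem}
\begin{enumerate}
\item For $n=1$, $\alpha=\beta=0$, and $p>q$, case (a) with $r=p$ and case (c) give Theorems 1.4 and 1.5 of \cite{HWZZ}. Corollary \ref{corFR} says more even in that setting. By (a), cancellation improves the domain from $L^{p,1}$ to $L^{p,\min\{p,2\}}$ for every $1<p<\infty$. The threshold $p=2$ marks the point beyond which the improved domain no longer contains $L^p$. Case (b) is a separation at an endpoint where the weak- and restricted weak-type bounds of the two operators agree.
\item As for the two problems above, the phenomenon occurs for $p=q$ and never for $p<q$. At a refraction point off the cut-off lines, the rule $r\le s$, which is valid on both adjacent branches, is replaced by $r\le p\le s$. The weak- and restricted weak-type cases of these statements may overlap with the sequels announced in \cite{HWZZ}.
\item The choice $r=p$, $s=q$ returns the strong-type theorem of \cite{ZZ}. Our proof uses neither that theorem nor the theorems of \cite{HWZZ}.
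\end{enumerate}
\end{rem}

\begin{exa}
Let $1<p=q<\infty$ and $\alpha=\beta=p-1$. This is the smallest $\alpha$ for which the Bergman projection is unbounded on $L^p_\alpha$. Here $B=0$ and $A=C=1$, so
$$
P:L^{p,1}_{p-1}\to L^{p,s}_{p-1}\iff s\ge\max\{p,2\},
\qquad
P^+:L^{p,1}_{p-1}\to L^{p,s}_{p-1}\iff s=\infty.
$$
In particular, for $p\ge2$, $P$ is of restricted strong type $(p,p)$ with respect to $V_{p-1}$, and $P^+$ is not.
\end{exa}

\subsection{Highlights of the proof and earlier ideas}

On the horizontal cut-off line, the target norm is in effect an $L^q$ norm on the sphere. Dually, on the vertical cut-off line, the input can be swept to an $L^p$ function on the sphere. The endpoint estimates then come from a covering lemma, a square function, and the Cauchy--Szeg\H o projection. Most of the counterexamples come from a single testing inequality in which the radial and angular scales can be chosen independently.

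We use several ideas from earlier work.
\begin{enumerate}
\item[(a)] From \cite{HWZZ} we take the passage through Hardy spaces by duality, the radial test functions for $S_{a,b,c}$, and the use of random signs on small boxes where the kernel is almost constant. The use of Khintchine's inequality in such problems goes back to Luecking \cite{Lu}.
\item[(b)] Lemma \ref{radial}, (i) is a version for the ball of the embedding $\dot F^s_{p,r}\hookrightarrow\dot{\mathcal B}^s_p(\gamma,r)$, $p\le r$, of Dom\'inguez, Seeger, Street, Van Schaftingen, and Yung \cite{DSSVY}. The behavior at the refraction point parallels their result that these spaces depend on $\gamma$ when $r\ne p$.
\item[(c)] Recovering an $L^q$ norm from a weak norm with an extra variable, and the link with maximal functions, are ideas from \cite{BVY,GY,DM}. The covering argument in Section \ref{Sec05} is of the kind used in \cite{CDDD,BVY}.
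\end{enumerate}

Section \ref{Sec02} collects notation and standard facts. Section \ref{Sec03} proves parts (i) and (ii) of Theorem \ref{main}. Section \ref{Sec04} treats the first block of the table, and Section \ref{Sec05} supplies the estimates for operators defined on the sphere. The other three blocks occupy Sections \ref{Sec06}--\ref{Sec08}. We assemble the proof in Section \ref{Sec09} and close with a remark on Hardy spaces in Section \ref{Sec10}.

The constants implicit in $\lesssim$ and $\simeq$ may depend on $n$ and on the fixed exponents. They never depend on functions, points, or scales.

\section{Notations}\label{Sec02}

We abbreviate $T:=T_{a,b,c}$ and $S:=S_{a,b,c}$. \emph{Boundedness} means that the norm inequality holds for all bounded $f$ with compact support in $\B$. Reduction I will show that it then holds on the whole domain. Since $|Tf|\le S|f|$, boundedness of $S$ implies that of $T$.

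\subsection{Nonisotropic balls and dyadic layers}

Let $\Sp$ be the unit sphere, with normalized measure $\sigma$, and write $\|\cdot\|_p$ for the norm of $L^p(\Sp)$. Put
$$
\hat z:=z/|z|,\qquad d(\zeta,\xi):=|1-\ip\zeta\xi|,\qquad Q(\zeta,t):=\{\xi\in\Sp:d(\zeta,\xi)<t\}.
$$
Then $d^{1/2}$ is a metric on $\Sp$ and $\sigma(Q(\zeta,t))\simeq\min\{t,1\}^n$; see \cite[Section 5.1]{Ru}. We use the elementary estimates
\begin{equation}\label{size}
|1-\ip zw|\simeq\delta(z)+\delta(w)+d(\hat z,\hat w),\qquad z,w\in\overline{\B}\setminus\{0\},
\end{equation}
and, for $0<t\le2$,
\begin{equation}\label{sphereint}
\int_{\Sp}\frac{d\sigma(\xi)}{(t+d(\zeta,\xi))^{n+\varepsilon}}\simeq
\begin{cases}t^{-\varepsilon},&\varepsilon>0,\\ \log(4/t),&\varepsilon=0.\end{cases}
\end{equation}
Writing $\zeta=(\zeta-\xi_0)+\xi_0$ and using $|\zeta-\xi|^2\le2d(\zeta,\xi)$, we also get
\begin{equation}\label{smooth}
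|\ip{\zeta}{\xi-\xi_0}|\le2\,d(\zeta,\xi_0)^{1/2}d(\xi,\xi_0)^{1/2}+d(\xi,\xi_0),\qquad\zeta,\xi,\xi_0\in\Sp.
\end{equation}
The Forelli--Rudin estimate \cite[Proposition 1.4.10]{Ru} states that
\begin{equation}\label{FRest}
\int_{\B}\frac{\delta(z)^x\,dV(z)}{|1-\ip zw|^y}\simeq\delta(w)^{n+1+x-y},\qquad x>-1,\quad y>n+1+x.
\end{equation}

For an integer $k\ge0$ and $U\subseteq\Sp$, let
$$
\Delta_k(U):=\{z:\hat z\in U,\ 1-2^{-k}\le|z|<1-2^{-k-1}\},\qquad\Gamma_k(U):=\bigcup_{j\ge k}\Delta_j(U).
$$
We omit $U$ when $U=\Sp$. Note that $\delta\simeq2^{-k}$ on $\Delta_k$ and $V_\alpha(\Delta_k(U))\simeq2^{-k(\alpha+1)}\sigma(U)$.

\subsection{Lorentz spaces}

On a finite measure space $(X,\mu)$, let $\|f\|_{p,r}:=\|t^{1/p}f^*(t)\|_{L^r(dt/t)}$, where $f^*$ is the decreasing rearrangement. For $p<\infty$ this is comparable to $\|\lambda\,\mu(|f|>\lambda)^{1/p}\|_{L^r(d\lambda/\lambda)}$. We call $(p,r)$ \emph{normable} if $1<p<\infty$ and $1\le r\le\infty$, or if $p=r\in\{1,\infty\}$. The following facts are standard; see \cite{Hunt} and \cite[Section 1.4]{Gr}.
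\begin{enumerate}
\item[(L1)] The spaces have the Fatou property and increase with $r$. If $m<p$, then $L^{p,\infty}\subseteq L^{m,1}$, and
$(\mu(E)^{-1}\int_E|f|^md\mu)^{1/m}\lesssim\mu(E)^{-1/p}\|f\|_{p,\infty}$.
\item[(L2)] If $(p,r)$ is normable, then $\|f\|_{p,r}\simeq\sup\{|\int f\overline g\,d\mu|:\|g\|_{p',r'}\le1\}$. In particular, Minkowski's integral inequality holds up to a constant. On $\B$, bounded compactly supported $g$ suffice.
\item[(L3)] Let $0<\theta<1$, $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$, and $\frac1s=\frac{1-\theta}{s_0}+\frac\theta{s_1}$. Then
$\||f_0|^{1-\theta}|f_1|^\theta\|_{q,s}\lesssim\|f_0\|_{q_0,s_0}^{1-\theta}\|f_1\|_{q_1,s_1}^\theta$.
If $q_0\ne q_1$, then also $\|f\|_{q,1}\lesssim\|f\|_{q_0,\infty}^{1-\theta}\|f\|_{q_1,\infty}^\theta$.
\item[(L4)] (Marcinkiewicz.) Let a linear operator map $L^{p_i,1}$ boundedly to $L^{q_i,\infty}$ for $i=0,1$, where $0<p_i,q_i<\infty$, $p_0\ne p_1$, and $q_0\ne q_1$. Then it maps $L^{p,r}$ boundedly to $L^{q,r}$, for all $r$, whenever $(1/p,1/q)$ lies on the open segment joining the points $(1/p_i,1/q_i)$.
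\end{enumerate}

\subsection{Classical operators on the sphere}

Let $H^q$ be the holomorphic Hardy space of $\B$.
\begin{enumerate}
\item[(S1)] For $q<\infty$ and $h\in H^q$, one has $\|\sup_{\rho<1}|h(\rho\,\cdot)|\|_q\lesssim\|h\|_{H^q}$; see \cite[Theorem 5.6.5]{Ru}.
\item[(S2)] For $1<p<\infty$, the Cauchy integral $\phi\mapsto\int(1-\ip z\xi)^{-n}\phi(\xi)\,d\sigma(\xi)$ maps $L^p(\Sp)$ boundedly into $H^p$; see \cite[Theorem 6.3.1]{Ru}.
\item[(S3)] For $\lambda\ge0$, the operator $I_\lambda\phi(\zeta):=\int d(\zeta,\xi)^{-\lambda}\phi(\xi)\,d\sigma(\xi)$ maps $L^p(\Sp)$ boundedly into $L^q(\Sp)$ in each of three cases: $\lambda=0$; $\lambda<n(1-\gamma)$; $\lambda=n(1-\gamma)$ and $1<p<q<\infty$. The second case is Young's inequality for a kernel that lies in $L^{1/(1-\gamma)}$ uniformly in each variable. The third is its version for kernels in weak $L^{1/(1-\gamma)}$; see \cite[Theorem 6.36]{Fo}.
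\end{enumerate}

\section{Preliminaries}\label{Sec03}

We first prove two lemmas on Lorentz norms. Five reductions then leave only the critical case.

\subsection{Lorentz norms along the radius}

\begin{lem}\label{lacunary}
Let $1\le p<\infty$ and $1\le r\le\infty$, or let $p=r=\infty$. Let $m_k=M\vartheta^k$, where $M,\vartheta>0$ and $\vartheta\ne1$. If the sets $E_k$, $k\in\calK\subseteq\mathbb Z$, are disjoint and $\mu(E_k)\simeq m_k$, then
$$
\Big\|\sum_{k\in\calK}x_km_k^{-1/p}\one_{E_k}\Big\|_{p,r}\simeq\|(x_k)\|_{\ell^r},
$$
with constants independent of $M$ and $\calK$.
\end{lem}

\begin{proof}
The case $p=\infty$ is trivial. Otherwise, call the function $F$, put $x_k=0$ for $k\notin\calK$, and assume $\vartheta>1$, reversing the indices if necessary. Since $F^*$ is monotone, $\|F\|_{p,r}\simeq\|(m_k^{1/p}F^*(\eta m_k))_{k\in\mathbb Z}\|_{\ell^r}$ for each fixed $\eta>0$. For small $\eta$, we have $m_k^{1/p}F^*(\eta m_k)\ge|x_k|$. For large $\eta$, we have $\sum_{j<k}\mu(E_j)\le\eta m_k$, and so
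$$
m_k^{1/p}F^*(\eta m_k)\le\sum_{j\ge k}\vartheta^{(k-j)/p}|x_j|.
$$
Young's inequality for sequences finishes the proof.
\end{proof}

\begin{lem}\label{radial}
Let $\alpha,\beta>-1$.
\begin{enumerate}
\item[(i)] Let $1\le q\le s\le\infty$, and suppose that $|F(z)|\le2^{k(\beta+1)/q}G_k(\hat z)$ on $\Delta_k$ for all $k\ge0$. Then $\|F\|_{L^{q,s}_\beta}\lesssim\big\|\|(G_k)\|_{\ell^s}\big\|_q$. In particular,
\begin{equation}\label{extension}
\big\|\delta(z)^{-\frac{\beta+1}q}\phi(\hat z)\big\|_{L^{q,\infty}_\beta}\lesssim\|\phi\|_q
\qquad\text{and}\qquad
\big\|\delta^{-\frac{\beta+1}q}h\big\|_{L^{q,\infty}_\beta}\lesssim\|h\|_{H^q}.
\end{equation}
\item[(ii)] If $1\le q<\infty$, then $\|\phi\|_q\lesssim\|\delta(z)^{-(\beta+1)/q}\phi(\hat z)\one_{\Gamma_N}(z)\|_{L^{q,\infty}_\beta}$, uniformly in $N$.
\item[(iii)] If $1\le p<\infty$ and
$$
\calR f(\xi):=2n\int_0^1|f(\rho\xi)|(1-\rho^2)^{\frac{\alpha+1}p-1}\rho^{2n-1}\,d\rho,
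$$
then $\|\calR f\|_p\lesssim\|f\|_{L^{p,1}_\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
In polar coordinates $V_\beta=\omega\times\sigma$, where $d\omega=2n\rho^{2n-1}(1-\rho^2)^\beta d\rho$.

(i) We may assume $q<\infty$. Since $s/q\ge1$, Minkowski's inequality gives
$$
\|F\|_{L^{q,s}_\beta}^q\simeq\Big\|\int_{\Sp}\lambda^q\,\omega\{\rho:|F(\rho\zeta)|>\lambda\}\,d\sigma(\zeta)\Big\|_{L^{s/q}(d\lambda/\lambda)}
\lesssim\int_{\Sp}\|F(\cdot\,\zeta)\|^q_{L^{q,s}(\omega)}\,d\sigma(\zeta).
$$
By Lemma \ref{lacunary}, the last integrand is $\lesssim\|(G_k(\zeta))\|_{\ell^s}^q$. The case $s=\infty$, together with (S1), yields \eqref{extension}.

(ii) As $\varepsilon\to0$, we have $\omega\{1-\rho^2<\varepsilon\}\sim\frac n{\beta+1}\varepsilon^{\beta+1}$. Hence, for each $\zeta$ and $N$,
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\lambda^q\,\omega\big\{\rho\ge1-2^{-N}:(1-\rho^2)^{-\frac{\beta+1}q}|\phi(\zeta)|>\lambda\big\}=\frac n{\beta+1}|\phi(\zeta)|^q.
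\end{equation}
Now integrate in $\zeta$ and apply Fatou's lemma.

(iii) For $\psi\ge0$, (L2) and \eqref{extension} give
\[
\int_{\Sp}\psi\,\calR f\,d\sigma=\int_{\B}|f(w)|\,\delta(w)^{-\frac{\alpha+1}{p'}}\psi(\hat w)\,dV_\alpha(w)\lesssim\|f\|_{L^{p,1}_\alpha}\|\psi\|_{p'}.\qedhere
\]
\end{proof}

\subsection{Reduction I: The two cut-off conditions}

Suppose that $T$ is bounded. For radial $f$, the mean value property gives $Tf=\delta^a\int f\delta^b\,dV$. Thus $\delta^a\in L^{q,s}_\beta$, which by Lemma \ref{lacunary} means $(2^{-kA})_{k\ge0}\in\ell^s$. So $A\ge0$, and $s=\infty$ if $A=0$. Next consider
\begin{equation}\label{fN}
f_N:=\sum_{k=1}^N2^{k(\alpha+1)/p}\one_{\Delta_k},\qquad\|f_N\|_{L^{p,r}_\alpha}\simeq N^{1/r}.
\end{equation}
Testing on $f_N$ gives $\sum_{k=1}^N2^{-kB}\lesssim N^{1/r}$. So $B\ge0$, and $r=1$ if $B=0$.

By Lemma \ref{lacunary}, the conditions on $B$ say that $\delta^{b-\alpha}\in L^{p',r'}_\alpha$. Therefore the integrals $Tf(z)$ and $Sf(z)$ converge absolutely for all $f\in L^{p,r}_\alpha$ and $z\in\B$. By dominated convergence and the Fatou property, a norm inequality for bounded compactly supported functions extends to all such $f$.

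\subsection{Reduction II: Duality}

For bounded compactly supported $f$ and $g$, Fubini's theorem gives
$$
\int_{\B}(T_{a,b,c}f)\,\overline g\,dV_\beta=\int_{\B}f\,\overline{T_{b-\alpha,a+\beta,c}\,g}\,dV_\alpha.
$$
If $(q,s)$ is normable, (L2) therefore shows that
\begin{equation}\label{dual}
T_{a,b,c}:L^{p,r}_\alpha\to L^{q,s}_\beta\text{ is bounded}\iff T_{b-\alpha,a+\beta,c}:L^{q',s'}_\beta\to L^{p',r'}_\alpha\text{ is bounded}.
\end{equation}
The same holds for $S$. Passing to the dual problem interchanges $A$ and $B$ and preserves $\gamma$ and $C$.

\subsection{Reduction III: A testing inequality, and the condition $C\le A+B$}

Let $\calK$ be a finite set of positive integers. For each $k\in\calK$, choose a ball $U_k=Q(\zeta_k,t_k)$ with $t_k\ge2^{-k}$, and put
$$
\theta_k:=\sigma(U_k),\quad\mu_k:=2^{-k(\alpha+1)}\theta_k,\quad\nu_k:=2^{-k(\beta+1)}\theta_k,\quad
F:=\sum_{k\in\calK}\mu_k^{-1/p}\one_{\Delta_k(Q(\zeta_k,4t_k))}.
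$$
Thus $V_\alpha(\Delta_k(Q(\zeta_k,4t_k)))\simeq\mu_k$ and $V_\beta(\Delta_k(U_k))\simeq\nu_k$.

\begin{prop}\label{testing}
Suppose that $T:L^{p,r}_\alpha\to L^{q,s}_\beta$ is bounded. Then, uniformly in the choices above,
\begin{equation}\label{test1}
\Big\|\sum_{k\in\calK}2^{k(c-n-A-B)}\theta_k^{\frac1q-\frac1p}\,\nu_k^{-1/q}\one_{\Delta_k(U_k)}\Big\|_{L^{q,s}_\beta}\lesssim\|F\|_{L^{p,r}_\alpha}.
\end{equation}
If moreover $A=0$ and $q<\infty$, then
\begin{equation}\label{test2}
\Big\|\Big(\sum_{k\in\calK}2^{2k(c-n-B)}\theta_k^{-2/p}\one_{U_k}\Big)^{1/2}\Big\|_q\lesssim\|F\|_{L^{p,r}_\alpha}.
\end{equation}
\end{prop}

\begin{proof}
We construct small cells and then give them random signs.

\step1 For each $k\in\calK$, take a maximal family $\{\xi_{k,i}\}_i\subset U_k$ with mutual distances $d\ge2^{-k}$. Let $\rho_k:=1-\frac34\,2^{-k}$ and $w_{k,i}:=\rho_k\xi_{k,i}$. For $0<\varepsilon<1/4$, set
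$$
W_{k,i}:=\{\rho\xi:|\rho-\rho_k|<\varepsilon2^{-k},\ \xi\in Q(\xi_{k,i},\varepsilon^22^{-k})\}.
$$
Since $d^{1/2}$ is a metric, these cells are pairwise disjoint, and $W_{k,i}\subset\Delta_k(Q(\zeta_k,4t_k))$. For $w\in W_{k,i}$ and $z\in\B$, \eqref{smooth} and \eqref{size} give
$$
|\ip z{w-w_{k,i}}|\lesssim\varepsilon\big(2^{-k}+d(\hat z,\xi_{k,i})\big)\lesssim\varepsilon|1-\ip z{w_{k,i}}|.
$$
Fix $\varepsilon=\varepsilon(c)$ so small that $(1-\ip z{w_{k,i}})^c/(1-\ip zw)^c$ is always within $1/2$ of $1$. Then
$$
|T\one_{W_{k,i}}(z)|\gtrsim\delta(z)^a\,2^{-k(n+1+b)}|1-\ip z{w_{k,i}}|^{-c}.
$$
If $z\in\Gamma_k(U_k)$, maximality provides an $i$ with $d(\hat z,\xi_{k,i})<2^{-k}$, and then $|1-\ip z{w_{k,i}}|\simeq2^{-k}$. With $f_{k,i}:=\mu_k^{-1/p}\one_{W_{k,i}}$, we conclude that
\begin{equation}\label{Glower}
G:=\Big(\sum_{k,i}|Tf_{k,i}|^2\Big)^{1/2}\gtrsim\delta^a\Big(\sum_{k\in\calK}2^{2k(c-n-B)}\theta_k^{-2/p}\one_{\Gamma_k(U_k)}\Big)^{1/2}.
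\end{equation}

\step2 Let $f:=\sum_{k,i}\pm f_{k,i}$, with independent uniform signs. Then $|f|\le F$, and Khintchine's inequality gives $G^{1/2}\simeq\mathbb E|Tf|^{1/2}$ pointwise. The pair $(2q,2s)$ is normable, even when $q=1$. Hence
$$
\|G\|_{L^{q,s}_\beta}^{1/2}=\|G^{1/2}\|_{L^{2q,2s}_\beta}\lesssim\mathbb E\|Tf\|_{L^{q,s}_\beta}^{1/2}\lesssim\|F\|_{L^{p,r}_\alpha}^{1/2}.
$$
To obtain \eqref{test1}, keep only the $k$-th term of \eqref{Glower} on $\Delta_k(U_k)$. To obtain \eqref{test2}, restrict \eqref{Glower} to $\Gamma_N$ with $N=\max\calK$, and apply Lemma \ref{radial}, (ii).
\end{proof}

By the \emph{standard choice} we mean $U_k=\Sp$ if $q\le p$, and $t_k=2^{-k}$ if $p<q$. In both cases
\begin{equation}\label{standard}
2^{k(c-n-A-B)}\theta_k^{\frac1q-\frac1p}\simeq2^{k(C-A-B)}.
\end{equation}
With $\calK=\{k\}$, \eqref{test1} becomes $2^{k(C-A-B)}\lesssim1$. Hence $C\le A+B$ whenever $T$ is bounded. Together with Reduction I, this proves Theorem \ref{main}, (i).

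\subsection{Reduction IV: Obstructions when $p=1$ or $q=\infty$}

\begin{prop}\label{pointmass}
Suppose that $T:L^{p,r}_\alpha\to L^{q,s}_\beta$ is bounded and $C=A+B$.
\begin{enumerate}
\item[(i)] If $p=1$, $q<\infty$, and $B=0$, then $s=\infty$ and $A>0$.
\item[(ii)] If $q=\infty$, $p>1$, and $A=0$, then $r=1$ and $B>0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{dual}, it suffices to prove (i). Here $b=\alpha$ and $c-a=(n+1+\beta)/q$. Apply $T$ to $\one_D/V_\alpha(D)$, let the Euclidean ball $D$ shrink to a point $w$, and then let $w\to\xi\in\Sp$. Two applications of the Fatou property show that
$$
K_\xi(z):=\delta(z)^a|1-\ip z\xi|^{-c}\in L^{q,s}_\beta.
$$
On $\Delta_k(Q(\xi,2^{-k}))$ we have $K_\xi\simeq2^{k(n+1+\beta)/q}$. By Lemma \ref{lacunary}, the constant sequence $1$ lies in $\ell^s$, so $s=\infty$. If $A=0$, then $c=n/q$, and
$$
K_\xi(z)\gtrsim\delta(z)^{-\frac{\beta+1}q}\big(2^{-N}+d(\hat z,\xi)\big)^{-n/q},\qquad z\in\Gamma_N.
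$$
Lemma \ref{radial}, (ii) and \eqref{sphereint} then give $\|K_\xi\|_{L^{q,\infty}_\beta}\gtrsim N^{1/q}$ for every $N$, which is impossible.
\end{proof}

\subsection{Reduction V: Bounds away from the critical line}

\begin{prop}\label{rw}
Let $p<\infty$ and $A,B\ge0$. Then $S:L^{p,1}_\alpha\to L^{q,\infty}_\beta$ is bounded if $C<A+B$. It is also bounded if $C=A+B$ and either $1<p<q<\infty$ or $(p,q)=(1,\infty)$.
\end{prop}

\begin{proof}
By \eqref{size}, $\delta(z)^A\delta(w)^B|1-\ip zw|^{-c}\lesssim d(\hat z,\hat w)^{-\lambda}$, where $\lambda:=\max\{c-A-B,0\}$. Hence
$$
|Sf(z)|\lesssim\delta(z)^{-\frac{\beta+1}q}\,I_\lambda(\calR f)(\hat z).
$$
Since $c-A-B=n(1-\gamma)+(C-A-B)$, each hypothesis places $\lambda$ in one of the cases of (S3). Now use Lemma \ref{radial}, (iii) and \eqref{extension}.
\end{proof}

Assume \eqref{N} and $C<A+B$. If $r=1$, let $p_1=p$. If $r>1$, then $p>1$ and $B>0$, and we take $1/p_1$ slightly larger than $1/p$. If $s=\infty$, let $q_1=q$. If $s<\infty$, then $q<\infty$ and $A>0$, and we take $q_1$ slightly larger than $q$. By continuity, Proposition \ref{rw} applies at $(p_1,q_1)$. By (L1), $L^{p,r}_\alpha\subseteq L^{p_1,1}_\alpha$ and $L^{q_1,\infty}_\beta\subseteq L^{q,s}_\beta$. This proves Theorem \ref{main}, (ii).

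What remains is the \emph{Critical Case}:
\begin{equation}\tag{\textbf{Crit}}\label{crit}
\eqref{H}\text{ and }\eqref{N}\text{ hold},\qquad\text{and}\qquad C=A+B.
\end{equation}

\section{Analysis of the Critical Case: Lorentz bounds away from the cut-off lines, and the refraction point}\label{Sec04}

\begin{thm}\label{thmC}
Assume \eqref{crit} with $A,B>0$. If $p\ne q$ or $\alpha=\beta$, then each of $T$ and $S$ is bounded if and only if $r\le s$. If $p=q$ and $\alpha\ne\beta$, then each is bounded if and only if $r\le p\le s$.
\end{thm}

\subsection{Proof of Theorem \ref{thmC}: The estimates for $S$}

For fixed $a,b,c$, the equation $C=A+B$ reads
\begin{equation}\label{lines}
c-a-b-n-1=\begin{cases}\frac{\beta+1}q-\frac{\alpha+1}p,&q\le p,\\[2pt] \frac{n+1+\beta}q-\frac{n+1+\alpha}p,&p\le q.\end{cases}
\end{equation}
Both branches have positive slope, and the conditions $A,B>0$ are open.

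\step1 \emph{The case $p<q$.} If $1<p<q<\infty$, apply Proposition \ref{rw} at two nearby points of the critical line, one on each side. Then (L4) gives $S:L^{p,r}_\alpha\to L^{q,r}_\beta$. The case $(p,q)=(1,\infty)$ is part of Proposition \ref{rw}.

Let $p=1<q<\infty$, and put $K_w(z):=\delta(z)^a|1-\ip zw|^{-c}$. We have $a+(\beta+1)/q>0$ and $a-c+(n+1+\beta)/q=-B<0$. So \eqref{FRest} gives $\|K_w\|_{L^u_\beta}\simeq\delta(w)^{a-c+(n+1+\beta)/u}$ for $u$ near $q$. By (L3), $\|K_w\|_{L^{q,1}_\beta}\lesssim\delta(w)^{-B}=\delta(w)^{\alpha-b}$. Minkowski's inequality now yields $S:L^1_\alpha\to L^{q,1}_\beta$. For $1<p<q=\infty$, this result and \eqref{dual} give $S:L^{p,\infty}_\alpha\to L^\infty$.

\step2 \emph{An estimate between layers.} Let $q\le p$, so that $c=n+A+B$. For $1\le m\le\infty$, let $[f]_k$ be the norm of $f$ in $L^m(\Delta_k,dV/V(\Delta_k))$. Consider $|1-\ip zw|^{-c}$ on $\Delta_k\times\Delta_j$. By \eqref{sphereint}, its average in either variable is $\lesssim2^{\min\{j,k\}(A+B)}$. Schur's test gives
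$$
[Sf]_k\lesssim\sum_{j\ge0}2^{-ka}\,2^{-j(b+1)}\,2^{\min\{j,k\}(A+B)}[f]_j.
$$
With $x_j:=2^{-j(\alpha+1)/p}[f]_j$ and $y_k:=2^{-k(\beta+1)/q}[Sf]_k$, this implies
\begin{equation}\label{conv}
y_k\lesssim\sum_{j\ge0}2^{-\min\{A,B\}|j-k|}x_j.
\end{equation}
This computation is valid for every $0<q\le p$.

\step3 \emph{The case $p=q$.} Take $m=p$. Then $\|x\|_{\ell^p}\simeq\|f\|_{L^p_\alpha}$ and $\|y\|_{\ell^p}\simeq\|Sf\|_{L^p_\beta}$. So \eqref{conv} gives $S:L^p_\alpha\to L^p_\beta$, which covers $r\le p\le s$. For $p\in\{1,\infty\}$ there are no other indices under \eqref{H}. If $1<p<\infty$ and $\alpha=\beta$, then the critical line is the diagonal, and (L4) covers all $r\le s$.

\step4 \emph{The case $q<p$.} Here $p>1$. In this step we allow any $0<q<p$, so that $q=1$ is an interior point for interpolation. Choose $\max\{q,1\}<m<p$, and let $\|f\|_{L^{p,\infty}_\alpha}=1$. By (L1), $x_j\lesssim1$, and hence $y_k\lesssim1$. Chebyshev's inequality on each layer gives
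$$
V_\beta\{|Sf|>\lambda\}\lesssim\sum_{k\ge0}2^{-k(\beta+1)}\min\big\{1,\ \lambda^{-m}2^{km(\beta+1)/q}\big\}\lesssim\lambda^{-q},
$$
because $m>q$. Thus $S:L^{p,\infty}_\alpha\to L^{q,\infty}_\beta$. For $p=\infty$ this is the claim. For $p<\infty$, use this bound at two nearby points of the first branch of \eqref{lines}, and apply (L4).

\subsection{Proof of Theorem \ref{thmC}: Sharpness for $T$}

Suppose that $T$ is bounded. Use \eqref{test1} with the standard choice and $\calK=\{1,\dots,N\}$. By \eqref{standard} and Lemma \ref{lacunary}, it becomes $N^{1/s}\lesssim N^{1/r}$. Thus $r\le s$.

Now let $1<p=q<\infty$ and $\alpha\ne\beta$, so that $c=n+A+B$. For $\tau\in\{\alpha+1,\beta+1\}$ and an integer $L\ge N\tau/n$, take
$$
\calK=\{L+1,\dots,L+N\},\qquad t_k=2^{-(L+N-k)\tau/n}.
$$
Then $2^{-k}\le t_k\le1$ and $\theta_k\simeq M2^{k\tau}$, where $M:=2^{-(L+N)\tau}$.

If $\tau=\alpha+1$, then $\mu_k\simeq M$. So $F\simeq M^{-1/p}$ on a set of $V_\alpha$-measure $\simeq NM$ and vanishes elsewhere, whence $\|F\|_{L^{p,r}_\alpha}\simeq N^{1/p}$. Also $\nu_k\simeq M2^{k(\alpha-\beta)}$, so the left side of \eqref{test1} is $\simeq N^{1/s}$ by Lemma \ref{lacunary}. Hence $p\le s$.

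If $\tau=\beta+1$, then $\nu_k\simeq M$ and $\mu_k\simeq M2^{k(\beta-\alpha)}$. In the same way, \eqref{test1} becomes $N^{1/p}\lesssim N^{1/r}$, so $r\le p$. This proves Theorem \ref{thmC}. \qed

\section{Analysis of the Critical Case: Two operators from the sphere to the ball}\label{Sec05}

The next two blocks of the table are both governed by the operators
$$
E_{a,c}\phi(z):=\delta(z)^a\int_{\Sp}\frac{\phi(\xi)\,d\sigma(\xi)}{(1-\ip z\xi)^c},\qquad
E^+_{a,c}\phi(z):=\delta(z)^a\int_{\Sp}\frac{\phi(\xi)\,d\sigma(\xi)}{|1-\ip z\xi|^c}.
$$
Note that $A$ and $C$ in \eqref{ABC} do not involve $b$ or $\alpha$.

\begin{thm}\label{thmE}
Let $1\le p,q\le\infty$, $\beta>-1$, and $C=A>0$. Then the following maps are bounded:
\begin{enumerate}
\item[(i)] $E^+_{a,c}:L^p(\Sp)\to L^{q,\infty}_\beta$;
\item[(ii)] $E^+_{a,c}:L^p(\Sp)\to L^{q,p}_\beta$, if $1<p<q<\infty$;
\item[(iii)] $E_{a,c}:L^p(\Sp)\to L^{q,\max\{q,2\}}_\beta$, if $q\le p$, $p>1$, and $q<\infty$.
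\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thmE}, (i) and (ii): A covering argument}

For $\varepsilon>0$, let
$$
\kappa(z,\xi):=\frac{\delta(z)^\varepsilon}{|1-\ip z\xi|^{n+\varepsilon}},\qquad\calP_\varepsilon\psi(z):=\int_{\Sp}\kappa(z,\xi)\psi(\xi)\,d\sigma(\xi).
$$
By \eqref{sphereint}, $\calP_\varepsilon1\lesssim1$.

\step1 We claim that, for $\psi\ge0$,
\begin{equation}\label{weak11}
\|\delta^{-\beta-1}\calP_\varepsilon\psi\|_{L^{1,\infty}_\beta}\lesssim\|\psi\|_1.
\end{equation}
Write $t=\delta(z)$. Splitting the sphere into annuli around $\hat z$ gives
$$
\calP_\varepsilon\psi(z)\lesssim\sum_{m\ge0}2^{-m\varepsilon}(2^mt)^{-n}\int_{Q(\hat z,2^mt)}\psi\,d\sigma.
$$
So, for a suitable constant $M$, the set $\{\delta^{-\beta-1}\calP_\varepsilon\psi>M\lambda\}$ is covered by the sets
$$
\Omega_m:=\Big\{z:\int_{Q(\hat z,2^mt)}\psi\,d\sigma>\lambda\,2^{m\varepsilon/2}(2^mt)^nt^{\beta+1}\Big\},\qquad m\ge0.
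$$
Fix $m$ and apply the Vitali covering lemma in the metric $d^{1/2}$. It gives countably many $z_i\in\Omega_m$, with $t_i=\delta(z_i)$, such that the balls $Q_i:=Q(\hat z_i,2^mt_i)$ are disjoint and, for each $z\in\Omega_m$, the ball $Q(\hat z,2^mt)$ meets some $Q_i$ with $t\le4t_i$. For this $i$ we have $\hat z\in Q(\hat z_i,9\cdot2^mt_i)$ and $\delta(z)\le4t_i$. Therefore
$$
V_\beta(\Omega_m)\lesssim\sum_i(2^mt_i)^nt_i^{\beta+1}\le\lambda^{-1}2^{-m\varepsilon/2}\|\psi\|_1.
$$
Summing in $m$ proves \eqref{weak11}.

\step2 We prove (i), taking $\phi\ge0$. If $q<p$, then replacing $p$ by $q$ enlarges the domain and does not change $C$. So we may assume $p\le q$ and $\|\phi\|_p=1$. If $(p,q)=(1,\infty)$, then $a=c>0$, and the kernel is bounded.

Otherwise $\gamma<1$, and we take $\varepsilon=A/(1-\gamma)$. Since $c=A+n(1-\gamma)$ and $1-\gamma=1/p'+1/q$,
$$
E^+_{a,c}\phi(z)=\delta(z)^{-\frac{\beta+1}q}\int_{\Sp}\kappa(z,\xi)^{\frac1{p'}+\frac1q}\phi(\xi)\,d\sigma(\xi).
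$$
For $q=\infty$, H\"older's inequality and $\calP_\varepsilon1\lesssim1$ finish the proof. For $q<\infty$, write the integrand as $\kappa^{1/p'}\cdot(\kappa\phi^p)^{1/q}\cdot\phi^{p\gamma}$, and use H\"older's inequality with exponents $p'$, $q$, and $1/\gamma$. This gives
$$
(E^+_{a,c}\phi)^q\lesssim\delta^{-\beta-1}\calP_\varepsilon(\phi^p),
$$
and (i) follows from \eqref{weak11}.

\step3 For $p<q$, the equation $C=A$ reads $(n+1+\beta)/q-n/p=c-a-n$. This is a line of positive slope, and $A>0$ is an open condition. Apply (i) at two nearby points of this line, and use (L4) with second index $p$. This proves (ii).

\subsection{Proof of Theorem \ref{thmE}, (iii): A square function}

For $\varepsilon>0$, put
$$
\calC_\varepsilon\phi(z):=\int_{\Sp}\frac{\phi(\xi)\,d\sigma(\xi)}{(1-\ip z\xi)^{n+\varepsilon}},\qquad
g_\varepsilon\phi(\zeta):=\Big(\int_0^1|\calC_\varepsilon\phi(\rho\zeta)|^2(1-\rho)^{2\varepsilon-1}d\rho\Big)^{1/2}.
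$$
The following Littlewood--Paley inequality is of a classical type; compare \cite{AB}. We check it for this particular kernel.

\begin{lem}\label{gfunction}
If $\varepsilon>0$ and $1<m<\infty$, then $\|g_\varepsilon\phi\|_m\lesssim\|\phi\|_m$.
\end{lem}

\begin{proof}
Let $h_j$ be the orthogonal projection of $\phi\in L^2(\Sp)$ onto the holomorphic homogeneous polynomials of degree $j$. Comparing the binomial series of the kernel with that of the Cauchy kernel gives
$$
\calC_\varepsilon\phi=\sum_{j\ge0}\frac{\Gamma(n)\Gamma(n+\varepsilon+j)}{\Gamma(n+\varepsilon)\Gamma(n+j)}\,h_j.
$$
The coefficient is $\simeq(j+1)^\varepsilon$, and $\int_0^1\rho^{2j}(1-\rho)^{2\varepsilon-1}d\rho\simeq(j+1)^{-2\varepsilon}$. Orthogonality proves the case $m=2$.

Regard $\mathbf K(\zeta,\xi):=[\rho\mapsto(1-\rho\ip\zeta\xi)^{-n-\varepsilon}]$ as a kernel with values in $\mathcal H:=L^2((0,1),(1-\rho)^{2\varepsilon-1}d\rho)$. By \eqref{size}, $\|\mathbf K(\zeta,\xi)\|_{\mathcal H}\lesssim d(\zeta,\xi)^{-n}$. Suppose that $d(\xi,\xi_0)$ is at most a small fixed multiple of $d(\zeta,\xi_0)$. By \eqref{smooth} and the mean value theorem,
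$$
|\mathbf K(\zeta,\xi)(\rho)-\mathbf K(\zeta,\xi_0)(\rho)|\lesssim\frac{d(\zeta,\xi_0)^{1/2}d(\xi,\xi_0)^{1/2}}{(1-\rho+d(\zeta,\xi_0))^{n+1+\varepsilon}},
$$
and hence
$$
\|\mathbf K(\zeta,\xi)-\mathbf K(\zeta,\xi_0)\|_{\mathcal H}\lesssim\frac{d(\xi,\xi_0)^{1/2}}{d(\zeta,\xi_0)^{n+1/2}}.
$$
The same bound holds in the first variable, since $\mathbf K(\xi,\zeta)=\overline{\mathbf K(\zeta,\xi)}$. On the space of homogeneous type $(\Sp,d,\sigma)$, an $L^2$-bounded operator whose $\mathcal H$-valued kernel satisfies these size and smoothness estimates is bounded on $L^m$ for all $1<m<\infty$. This is the vector-valued Calder\'on--Zygmund theorem; see \cite{GLY}.
\end{proof}

Under the assumptions of (iii), $c=n+A$ and $E_{a,c}\phi=\delta^a\calC_A\phi$. Let $J_k:=[1-2^{-k},1-2^{-k-1})$ and
$$
G_k(\zeta):=2^{-kA}\sup_{\rho\in J_k}|\calC_A\phi(\rho\zeta)|.
$$
Then $|E_{a,c}\phi(z)|\lesssim2^{k(\beta+1)/q}G_k(\hat z)$ on $\Delta_k$, and $G_0\lesssim\|\phi\|_1$. For $k\ge1$, the function $u(\rho):=\calC_A\phi(\rho\zeta)$ satisfies
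$$
\sup_{J_k}|u|^2\lesssim2^k\int_{J_k}|u|^2+2^{-k}\int_{J_k}|u'|^2,\qquad
\rho\,u'(\rho)=(n+A)\big(\calC_{A+1}\phi-\calC_A\phi\big)(\rho\zeta).
$$
As $\rho\ge1/2$ on these intervals, it follows that $\sum_{k\ge1}G_k^2\lesssim(g_A\phi)^2+(g_{A+1}\phi)^2$.

Choose $m\in(1,\infty)$ with $q\le m\le p$, and let $s=\max\{q,2\}$. Lemma \ref{radial}, (i) and Lemma \ref{gfunction} give
$$
\|E_{a,c}\phi\|_{L^{q,s}_\beta}\lesssim\big\|\|(G_k)\|_{\ell^s}\big\|_q\le\big\|\|(G_k)\|_{\ell^2}\big\|_m\lesssim\|\phi\|_m\le\|\phi\|_p.
$$
This proves Theorem \ref{thmE}. \qed

\section{Analysis of the Critical Case: The best domain at the critical--horizontal intersection}\label{Sec06}

\begin{thm}\label{thmCH}
Assume \eqref{crit} with $A=0<B$, so that $s=\infty$ and $C=B$.
\begin{enumerate}
\item[(i)] If $q\le p$ and $q<\infty$, then $T$ is bounded if and only if $r\le\min\{p,2\}$, and $S$ is bounded if and only if $r=1$.
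\item[(ii)] If $p<q<\infty$, then each operator is bounded if and only if $r\le q$.
\item[(iii)] If $q=\infty$, then each operator is bounded if and only if $r=1$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thmCH}: The estimates}

None of the stated conditions holds when $p=r=\infty$, so let $p<\infty$. We use Theorem \ref{thmE} with $(a,\beta,p,q)$ replaced by $(b-\alpha,\alpha,q',p')$. Its hypothesis becomes $C=B>0$. Parts (i) and (ii) of that theorem give
\begin{equation}\label{Edual}
\|E^+_{b-\alpha,c}\psi\|_{L^{p',r'}_\alpha}\lesssim\|\psi\|_{q'}
\end{equation}
for $r=1$, and also for $r=q$ if $1<p<q<\infty$. Part (iii) gives the same bound for $E_{b-\alpha,c}$ with $r=\min\{p,2\}$, provided that $q\le p$ and $p>1$. It suffices to treat these values of $r$, since smaller values give smaller domains, and $r=1$ when $p=1$.

For $S$, put $\Phi(\zeta):=\int_{\B}\delta(w)^b|1-\ip\zeta w|^{-c}|f(w)|\,dV(w)$. For $\psi\ge0$,
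$$
\int_{\Sp}\Phi\psi\,d\sigma=\int_{\B}|f|\,E^+_{b-\alpha,c}\psi\,dV_\alpha\lesssim\|f\|_{L^{p,r}_\alpha}\|\psi\|_{q'},
$$
so $\|\Phi\|_q\lesssim\|f\|_{L^{p,r}_\alpha}$. Since $c=B+n(1-\gamma)>0$, \eqref{size} gives $|Sf(z)|\lesssim\delta(z)^{-(\beta+1)/q}\Phi(\hat z)$. The first estimate in \eqref{extension} completes the argument.

For $T$, let $f$ be bounded with compact support. Then $h:=T_{0,b,c}f$ is holomorphic near $\overline{\B}$, and
$$
\int_{\Sp}h\overline\psi\,d\sigma=\int_{\B}f\,\overline{E_{b-\alpha,c}\psi}\,dV_\alpha.
$$
Hence $\|h\|_{H^q}=\|h\|_q\lesssim\|f\|_{L^{p,r}_\alpha}$ for $r=\min\{p,2\}$. Since $Tf=\delta^{-(\beta+1)/q}h$, the second estimate in \eqref{extension} gives the bound for $T$.

\subsection{Proof of Theorem \ref{thmCH}: Sharpness}

Necessity in (iii) follows from Proposition \ref{pointmass}, (ii) if $p>1$, and from \eqref{H} if $p=1$. So let $q<\infty$, and suppose that $T$ is bounded. We apply \eqref{test2} to three families with $\calK=\{L+1,\dots,L+N\}$, where $L$ is large depending on $N$. In each family, $(\mu_k)$ is comparable to a geometric sequence with a fixed ratio less than $1$. Thus $\|F\|_{L^{p,r}_\alpha}\simeq N^{1/r}$ by Lemma \ref{lacunary}. Note also that $c-n-B=-n\gamma$.

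\begin{enumerate}
\item[$\bullet$] Let $q\le p$, and take $U_k=\Sp$. The left side of \eqref{test2} is $N^{1/2}$. Hence $r\le2$.
\item[$\bullet$] Let $q\le p$, and take $N$ disjoint balls with a common radius $t\simeq N^{-1/n}$, where $2^{-L}\le t$. Then $\theta_k\simeq1/N$, and the left side is $(\sum_k\theta_k^{1-q/p})^{1/q}\simeq N^{1/p}$. Hence $r\le p$.
\item[$\bullet$] Let $p<q$. Take $N$ distinct centers and $t_k=2^{-k}$, with $L$ so large that the balls are disjoint. Then $2^{-kn\gamma}\theta_k^{-1/p}\simeq\theta_k^{-1/q}$, and the left side is $\simeq N^{1/q}$. Hence $r\le q$.
\end{enumerate}

Finally, suppose that $S$ is bounded and $q\le p$, so that $c=n+B$. Take $f_N$ from \eqref{fN}. For $z\in\Gamma_N$, \eqref{size} and \eqref{sphereint} give
$$
Sf_N(z)\simeq\delta(z)^a\sum_{k=1}^N2^{k(\alpha+1)/p}\,2^{-k(b+1)}\,2^{kB}=N\delta(z)^{-\frac{\beta+1}q}.
$$
By Lemma \ref{radial}, (ii), $N\lesssim N^{1/r}$. Hence $r=1$, and Theorem \ref{thmCH} is proved. \qed

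\section{Analysis of the Critical Case: The best target at the critical--vertical intersection}\label{Sec07}

\begin{thm}\label{thmCV}
Assume \eqref{crit} with $B=0<A$, so that $r=1$, $p<\infty$, and $C=A$.
\begin{enumerate}
\item[(i)] If $q\le p$ and $p>1$, then $T$ is bounded if and only if $s\ge\max\{q,2\}$, and $S$ is bounded if and only if $s=\infty$.
\item[(ii)] If $1<p<q$, then each operator is bounded if and only if $s\ge p$.
\item[(iii)] If $p=1$, then each operator is bounded if and only if $s=\infty$.
\end{enumerate}
\end{thm}

Duality does not reach the targets $L^{1,s}_\beta$ with $s>1$. We therefore prove the estimates directly, by sweeping the input to the sphere.

\subsection{Proof of Theorem \ref{thmCV}: The estimates}

\begin{lem}\label{sweep}
Let $1<p<\infty$, $B=0$, and $f\in L^{p,1}_\alpha$. Then there is $\phi\in L^p(\Sp)$ such that $\|\phi\|_p\lesssim\|f\|_{L^{p,1}_\alpha}$ and $T_{a,b,c}f=E_{a,c}\phi$ for all $a,c\in\R$.
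\end{lem}

\begin{proof}
Let $g$ be holomorphic near $\overline{\B}$. Since $b-\alpha=-(\alpha+1)/p'$, (L2) and \eqref{extension} give
$$
\Big|\int_{\B}g\overline f\,\delta^b\,dV\Big|\lesssim\|f\|_{L^{p,1}_\alpha}\big\|\delta^{-\frac{\alpha+1}{p'}}g\big\|_{L^{p',\infty}_\alpha}\lesssim\|f\|_{L^{p,1}_\alpha}\|g\|_{p'}.
$$
By the Hahn--Banach theorem, this functional has the form $g\mapsto\int_{\Sp}g\overline\phi\,d\sigma$ with $\|\phi\|_p\lesssim\|f\|_{L^{p,1}_\alpha}$. Take $g(w)=(1-\ip wz)^{-c}$ and conjugate.
\end{proof}

The bound for $T$ in (i) follows from Lemma \ref{sweep} and Theorem \ref{thmE}, (iii). Since $c>0$ and $b=(\alpha+1)/p-1$, \eqref{size} gives $|Sf|\lesssim E^+_{a,c}(\calR f)$. All the other bounds therefore follow from Lemma \ref{radial}, (iii) and Theorem \ref{thmE}, (i) and (ii).

\subsection{Proof of Theorem \ref{thmCV}: Sharpness}

There is nothing to prove if $q=\infty$. For $p=1$, use Proposition \ref{pointmass}, (i). If $p>1$ and $q>1$, then \eqref{dual} converts the necessary conditions of Theorem \ref{thmCH}, applied with $(q',p',s')$ in place of $(p,q,r)$, into those of (i) and (ii).

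It remains to treat $q=1<p$. Let $U$ stand for $T$ or $S$, and suppose that $U_{a,b,c}:L^{p,1}_\alpha\to L^{1,s}_\beta$ is bounded. For $1\le u\le p$, put $a_u:=A-(\beta+1)/u$. Then $a_1=a$, and the triple $(a_u,b,c)$ at the exponents $(p,u)$ has the same values of $A$, $B$, and $C$. By the estimates just proved, $U_{a_p,b,c}:L^{p,1}_\alpha\to L^{p,\infty}_\beta$ is bounded. If $0<\theta<1$ and $1/u=1-\theta+\theta/p$, then
$$
|U_{a_u,b,c}f|=|U_{a_1,b,c}f|^{1-\theta}\,|U_{a_p,b,c}f|^\theta.
$$
By (L3), $U_{a_u,b,c}$ maps $L^{p,1}_\alpha$ boundedly into $L^{u,s/(1-\theta)}_\beta$. Since $1<u<p$, the previous paragraph gives $s/(1-\theta)\ge2$ if $U=T$, and $s=\infty$ if $U=S$. Letting $\theta\to0$ finishes the proof of Theorem \ref{thmCV}. \qed

\section{Analysis of the Critical Case: The common intersection of the three lines}\label{Sec08}

\begin{thm}\label{thmCHV}
Assume \eqref{crit} with $A=B=0$, so that $r=1$, $s=\infty$, and $p<\infty$.
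\begin{enumerate}
\item[(i)] If $q\le p$ and $p>1$, then $T$ is bounded and $S$ is unbounded.
\item[(ii)] If $1<p<q<\infty$ or $(p,q)=(1,\infty)$, then both operators are bounded.
\item[(iii)] If $1=p\le q<\infty$ or $1<p<q=\infty$, then both operators are unbounded.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (ii) and (iii) are contained in Propositions \ref{rw} and \ref{pointmass}, respectively. In (i), we have $c=n$. By Lemma \ref{sweep}, $Tf=\delta^{-(\beta+1)/q}h$, where $h$ is the Cauchy integral of a function $\phi$ with $\|\phi\|_p\lesssim\|f\|_{L^{p,1}_\alpha}$. By \eqref{extension} and (S2),
$$
\|Tf\|_{L^{q,\infty}_\beta}\lesssim\|h\|_{H^q}\le\|h\|_{H^p}\lesssim\|f\|_{L^{p,1}_\alpha}.
$$
For $S$, take $f=2^{N(\alpha+1)/p}\one_{\Delta_N}$, so that $\|f\|_{L^{p,1}_\alpha}\simeq1$. The logarithmic case of \eqref{sphereint} gives $Sf\gtrsim N\delta^{-(\beta+1)/q}$ on $\Gamma_N$. Lemma \ref{radial}, (ii) then gives $\|Sf\|_{L^{q,\infty}_\beta}\gtrsim N$.
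\end{proof}

\section{Analysis of the Critical Case: Assembling the classification}\label{Sec09}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was proved in Reductions I and III, and part (ii) in Reduction V. The four blocks of the table are Theorems \ref{thmC}, \ref{thmCH}, \ref{thmCV}, and \ref{thmCHV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corFR}]
The two operators can differ only under \eqref{crit}, and only in the first row of the second, third, or fourth block. In these rows $q\le p$, so $C=A+B$ means $c=n+A+B$. In the second block, a difference requires $1<r\le\min\{p,2\}$, which by \eqref{H} forces $1<p<\infty$. In the other two rows, $1<p<\infty$ already holds. This gives (a), (b), and (c).

For fixed $n,\alpha,\beta,p,q$, any values of $A$, $B$, and $C$ can be realized by a choice of $a$, $b$, and $c$. The indices $(r,s)=(p,\infty)$ fit only (a), and do so exactly when $p\le2$. The indices $(1,\infty)$ fit (c). The indices $(1,q)$ fit only (b), and do so exactly when $q\ge2$.
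\end{proof}

\section{Further remark: the Hardy norm as a weak norm}\label{Sec10}

The weak Hardy estimate of \cite[Lemma 5.5]{HWZZ} bounds $\|\delta^{-1/q}h\|_{L^{q,\infty}}$ by $\|h\|_{H^p}$ for $p>q$. Estimate \eqref{extension} reaches $p=q$, and it is in fact an equivalence, in the spirit of \cite{GY,DM}.

\begin{prop}
Let $1\le q<\infty$ and $\beta>-1$. Every holomorphic function $h$ on $\B$ satisfies
$$
\big\|\delta^{-\frac{\beta+1}q}h\big\|_{L^{q,\infty}_\beta}\simeq\|h\|_{H^q}.
$$
\end{prop}

\begin{proof}
One direction is \eqref{extension}. Suppose that the left side equals $1$, and let $m=q/2$. By (L1), the averages of $|h|^m$ over the layers $\Delta_k$ are bounded. The integral means of $|h|^m$ increase with the radius, so $h\in H^m$. Thus $h$ has radial limits $\phi$ almost everywhere, and $|h|^m$ is majorized by the Poisson integral of $|\phi|^m$. Along each radius on which $h(\rho\zeta)\to\phi(\zeta)$, formula \eqref{limit} remains true with $h(\rho\zeta)$ in place of $\phi(\zeta)$ on its left side. Fatou's lemma gives $\|\phi\|_q\lesssim1$, and the majorization gives $\|h\|_{H^q}\le\|\phi\|_q$.
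\end{proof}

Consequently, for $A=0$ and $q<\infty$, the operator $T_{a,b,c}:L^{p,r}_\alpha\to L^{q,\infty}_\beta$ is bounded if and only if $T_{0,b,c}:L^{p,r}_\alpha\to H^q$ is bounded. Theorem \ref{main} therefore also determines when $T_{0,b,c}$ maps a weighted Lorentz space into $H^q$.

\end{document}
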